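\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}

\title{Optimal Mediation with a Small Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal mediation in the sender--receiver model of Crawford and Sobel, a problem that has been solved only in special cases. Our main result determines the receiver's least loss to first order in the bias $b$, for every full-support prior and all smooth single-crossing preferences. The loss is $\Lambda b+o(b)$, where $\Lambda$ is the common value of two dual programs in which $b$ does not appear. It is approached by mediators who pass on the report unchanged, except with a calibrated probability of order $b$. With quadratic loss and constant bias, an explicit mechanism gives $\Lambda\le 2\E[\theta(1-\theta)]$, and we characterize the positive continuous densities for which equality holds. We then compare mediation with cheap talk. For given preferences with a positive bias, mediation removes a nonvanishing share of the cheap-talk loss under every smooth positive density, with at most one exception. Under quadratic loss the exception is the uniform prior.
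\end{abstract}

\section{Introduction}
\label{sec:introduction}

A decision maker who consults a biased expert may do better by putting an intermediary between them. A board may hear from a division head through an outside consultant. A ministry may receive an industry's claims through an advisory panel. The intermediary knows nothing himself and cannot bind the decision maker, but he can garble what he is told, and this can make the expert willing to say more. Goltsman, H\"orner, Pavlov, and Squintani (2009) found the best such garbling when the state is uniform, losses are quadratic, and the bias is a constant $b\le 1/2$. The decision maker then loses $b(1-b)/3$. For a general prior or general preferences, the value of mediation has to our knowledge remained unknown, even to leading order in the bias.

We consider the general model of Crawford and Sobel (1982). A sender observes a state and reports to a mediator, who recommends an action to a receiver. The sender must be willing to report truthfully, and the receiver must be willing to follow the recommendation. The prior is any distribution with full support, and the bias may vary with the state and change sign. We solve the mediator's problem to first order as the conflict of interest becomes small. We do not characterize the exact optimum at a fixed positive bias.

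Our approach resembles the analysis of prior-free delegation by McGovern, Napp, and Zheng (2026). They let risk in the action stand in for a transfer and calibrate it, type by type, to the agent's envelope condition. They then prove optimality with a single weight on types, whose hazard rate leaves the designer indifferent to marginal changes. A mediator faces an obstacle that their principal does not: he cannot add arbitrary risk, because each action in a lottery must be a best response to the belief it induces. We show that this obstacle has a simple form when the bias is small. If the mediator almost always reveals the state, then the receiver's constraints separate across the few remaining recommendations, and the sender's constraints reduce to one linear differential equation.

Our first main result is that the receiver's least loss equals $\Lambda b+o(b)$. The constant $\Lambda$ is the least cost of a \emph{noise scheme}, a finite list of rare recommendations whose probabilities offset the sender's temptation to misreport. It is also the greatest value of a \emph{certificate}, a weight on types against which no such recommendation is worth more than it costs. Noise schemes can be turned into exact equilibria, and certificates bound all equilibria.

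We then specialize to quadratic loss and constant bias. Here a mechanism with two regions, calibrated randomization at low states and pooling at high states, loses at most $2b\,\E[\theta(1-\theta)]+o(b)$ under every prior. The prior affects it only through one cutoff. A monotonicity condition on a weighted hazard rate determines whether this mechanism is optimal to first order. The condition holds for decreasing linear densities, decreasing log-convex densities, and half of the Beta family.

Finally, we ask whether the mediator is needed. In the uniform--quadratic example he is not: the best cheap-talk equilibrium also loses $b/3$ to first order. We show that this conclusion is special. Fix any loss function for the receiver and suppose the bias is positive. Among smooth positive densities, cheap talk can match mediation to first order for at most one. For all others, a mediator lowers the loss by a fixed proportion however small the bias is, and he can do so only by occasionally inducing a large mistake. Across priors, the ratio of the two losses is unbounded.

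\medskip
\textbf{Literature Review.}
This paper belongs to the literature on communication equilibrium (Myerson (1982), Forges (1986)) in sender--receiver games. The closest work is Goltsman et al.\ (2009), whose bound is attained by the noisy equilibria of Blume, Board, and Kawamura (2007). That randomization can improve communication also appears in Myerson (1991) and Krishna and Morgan (2004). Whitmeyer (2019) notes that the difficulty of the problem has kept this literature to the uniform--quadratic setting, which is still the benchmark in applications (Jain and Roy (2026)). Outside it, Ivanov (2014) gives a condition for mediation to improve on the uninformed decision, and Alonso and Rantakari (2022) identify a class of quadratic games in which cheap talk is already optimal. Other results concern two types (Mitusch and Strausz (2005)) or a sender with state-independent payoffs (Corrao and Dai (2023)).

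A second literature studies unmediated talk with a small bias. Spector (2000) shows that full revelation is approached as the bias vanishes, and Dilm\'e (2022) derives a first-order approximation of cheap-talk equilibria in the general model. Our Theorem~\ref{thm:main} is the counterpart of his result for mediation.

The use of variance as an incentive device goes back to Goltsman et al.\ (2009) and Kov\'a\v{c} and Mylovanov (2009). Duality for mediation with finitely many types is developed by Myerson (1991) and Salamanca (2021). Attaching a multiplier to the receiver's first-order condition at each action is a method from persuasion (Kolotilin (2018), Kolotilin, Corrao, and Wolitzky (2025)), where the sender has no reporting constraint.

Section~\ref{sec:model} sets out the game. Section~\ref{sec:main} derives the value of mediation and solves the quadratic case. Section~\ref{sec:cheap} makes the comparison with cheap talk. Appendix~\ref{app:proofs} collects the proofs.

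\section{Model}
\label{sec:model}

A sender (he) observes a state $\theta\in[0,1]$ drawn from a prior $F$ whose support is $[0,1]$. The prior may have atoms or a singular part. A receiver (she) chooses an action $a\in[0,1]$. Her loss $c(a,\theta)$ is four times continuously differentiable on $[0,1]^2$ and satisfies
\[
c(\theta,\theta)=c_a(\theta,\theta)=0,\qquad c_{aa}>0,\qquad c_{a\theta}<0,
\]
where subscripts denote partial derivatives. The equalities are normalizations: actions are labeled by the state in which they are ideal, and loss is measured from the ideal. It follows that $c_\theta(\theta,\theta)=0$, that $c_a(a,\theta)$ has the sign of $a-\theta$, and that $c(a,\theta)\ge k_0(a-\theta)^2$ for some $k_0>0$. We write $\kappa(\theta):=c_{aa}(\theta,\theta)$.

The sender's loss depends on a parameter $b\in(0,1]$:
\[
c^b(a,\theta):=c(a,\theta)-b\,r(a,\theta,b),
\]
where $r$ is twice continuously differentiable on $[0,1]^3$. Any smooth family of preferences that agrees with the receiver's at $b=0$ has this form. The \emph{marginal bias} is
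\[
B(\theta):=r_a(\theta,\theta,0).
\]
We place no restriction on its sign. The case of \emph{quadratic loss and constant bias} is $c=(a-\theta)^2$ and $c^b=(a-\theta-b)^2$, so that $r=2(a-\theta)-b$ and $B=2$.

By the revelation principle, a mechanism is a Borel probability kernel $m$ from reports in $[0,1]$ to recommended actions. We write $\E$ for expectation when $\theta\sim F$ and $a\sim m(\theta)$, and $\E[\,\cdot\mid\theta]$ for integration against $m(\theta)$, which is defined at every $\theta$. The mechanism is a \emph{communication equilibrium} if
\begin{align}
\int c^b(a,\theta)\,dm(a\mid\theta)&\le\int c^b(a,\theta)\,dm(a\mid t)
&&\text{for all }\theta,t\in[0,1],\tag{IC}\label{eq:IC}\\
\E[h(a)\,c_a(a,\theta)]&=0
&&\text{for all bounded Borel }h.\tag{OB}\label{eq:OB}
\end{align}
Condition \eqref{eq:OB} is the receiver's first-order condition, which is equivalent to obedience because her loss is convex.\footnote{This includes the endpoints. Since $c_a(0,\theta)\le0$, the action $0$ is optimal only if $c_a(0,\theta)$ has conditional mean zero, and likewise for the action $1$.} The receiver's loss is $L(m):=\E[c(a,\theta)]$. The mediator's problem is to find
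\[
L^*(b):=\inf\{L(m): m\text{ is a communication equilibrium at bias }b\}.
\]

\section{Main Results}
\label{sec:main}

We begin with the two objects that bound $L^*(b)$ from above and below. We then show that the bounds meet, and in Section~\ref{subsec:quadratic} we compute them under quadratic loss.

\subsection{Noise Schemes and Certificates}

Suppose that after report $t$ the mediator recommends a fixed action $a_k$ with probability $b\,p_k(t)$, for $k=1,\dots,n$, and otherwise recommends $t$. The recommendation $t$ reveals the state, so it is obeyed. The recommendation $a_k$ is obeyed if
\begin{equation}
\int p_k(\theta)\,c_a(a_k,\theta)\,dF(\theta)=0.
\label{eq:signal}
\end{equation}
A \emph{signal} is a pair $(a_k,p_k)$ with $a_k\in(0,1)$ and $p_k\in C^1[0,1]$, such that $p_k\ge0$ and \eqref{eq:signal} holds. A \emph{noise scheme} $s$ is a finite list of signals. Define
\[
Ts(\theta):=\sum_k c(a_k,\theta)\,p_k'(\theta),
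\qquad
\cost(s):=\sum_k\int c(a_k,\theta)\,p_k(\theta)\,dF(\theta).
\]
To first order, a sender who raises his report gains at rate $bB(\theta)$ from the higher action and loses at rate $b\,Ts(\theta)$ from the change in the noise. We call $s$ \emph{calibrated} if $Ts=B$. This condition is only approximate and only local, but the next lemma shows that it is enough.

\begin{lemma}
\label{lem:implement}
Calibrated noise schemes exist. If $s$ is calibrated and $\varepsilon>0$, then for every sufficiently small $b$ there is a communication equilibrium $m$ with $L(m)\le b\,(\cost(s)+\varepsilon)$. It recommends the reported state with probability $1-O(b)$, and otherwise one of finitely many fixed actions.
\end{lemma}

For the lower bound, let $\mathcal W$ be the set of right-continuous functions $W:\mathbb R\to\mathbb R$ of bounded variation that vanish outside $[0,1)$. The signed measure $dW$ lives on $[0,1]$ and includes the atoms $W(0)$ at $0$ and $-W(1^-)$ at $1$. We call $W\in\mathcal W$ a \emph{certificate} if for every $a\in(0,1)$ there is a number $g(a)$ such that
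\begin{equation}
c(a,\theta)\,(dF+dW)+c_\theta(a,\theta)\,W(\theta)\,d\theta+g(a)\,c_a(a,\theta)\,dF\ \ge\ 0
\label{eq:certificate}
\end{equation}
as a measure in $\theta\in[0,1]$. Here $W(\theta)$ is the shadow price of the reporting constraint of type $\theta$, and $g(a)$ is the shadow price of obedience to $a$. Integrating \eqref{eq:certificate} against the function $p$ of a signal $(a,p)$ gives $\int c\,p'\,W\,d\theta\le\int c\,p\,dF$. At these prices, the incentives a signal provides are never worth more than the loss it causes.

\subsection{The Value of Mediation}

\begin{theorem}
\label{thm:main}
For every prior with support $[0,1]$, we have $L^*(b)=\Lambda b+o(b)$ as $b\downarrow0$, where
\[
\Lambda=\inf_{s\ \mathrm{calibrated}}\cost(s)
=\max_{W\ \mathrm{certificate}}\int_0^1B(\theta)\,W(\theta)\,d\theta .
\]
\end{theorem}

The proof has three parts. Lemma~\ref{lem:implement} bounds the loss from above. A separation argument then produces a certificate whose value equals the least cost. Last, we show that a certificate bounds every communication equilibrium, including those that bear no resemblance to a noise scheme.

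Two features of the result are worth noting. The sender's preferences enter only through $B$, and the set of certificates does not depend on them at all. Also, the receiver's loss function enters globally, because a nearly optimal mediator may recommend actions far from the state.

When the prior has a density, certificates are described by a pointwise inequality. Let $W'$ denote the density of the absolutely continuous part of $dW$, put $G:=W/f$, and define
\begin{equation}
Q_W(a,\theta):=c(a,\theta)\Bigl(1+\frac{W'(\theta)}{f(\theta)}\Bigr)+c_\theta(a,\theta)\,G(\theta)+c_a(a,\theta)\,G(a).
\label{eq:Q}
\end{equation}

\begin{lemma}
\label{lem:density}
Suppose $F$ has a density $f$ that is positive and continuous on $[0,1]$. Then $W\in\mathcal W$ is a certificate if and only if the singular part of $dW$ is nonnegative and, for almost every $\theta$, $Q_W(a,\theta)\ge0$ for all $a\in(0,1)$.
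\end{lemma}

The two families of shadow prices therefore collapse to the single function $G$.

\subsection{The Mechanism under Quadratic Loss}
\label{subsec:quadratic}

In this subsection the loss is quadratic, the bias is constant, and $b<\E[\theta]/2$. Choose a cutoff $\bar\theta\in(0,1-2b]$ that solves
\begin{equation}
\E\Bigl[\min\Bigl\{\frac{2b\,\theta}{\bar\theta},\ \bar\theta+2b-\theta\Bigr\}\Bigr]=0,
\label{eq:cutoff}
\end{equation}
and put $\bar a:=\bar\theta+2b$. After report $t$, the mechanism $m^*$ recommends $\bar a$ with probability
\[
\pi(t):=
\begin{dcases}
\frac{2b\,t}{\bar\theta\,(\bar a-t)},&0\le t\le\bar\theta,\\
1,&\bar\theta<t\le1,
\end{dcases}
\]
and recommends $t$ otherwise. Below the cutoff there is calibrated randomization: a higher report raises the chance of an action that is too high even for the sender. Above the cutoff there is pooling. The pooled high types make $\bar a$ credible, and \eqref{eq:cutoff} says that there are just enough of them.

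If $F$ has a density $f$, define
\[
\rho(\theta):=\frac{\int_\theta^1(1-t)^2f(t)\,dt}{(1-\theta)^3f(\theta)},\qquad 0<\theta<1.
\]

\begin{theorem}
\label{thm:quadratic}
Suppose the loss is quadratic and the bias is constant.
\begin{enumerate}
\item[(i)] For every prior with support $[0,1]$, a cutoff exists, $m^*$ is a communication equilibrium, and $L(m^*)\le2b\,\E[\theta(1-\theta)]+o(b)$.
\item[(ii)] If $F$ has a density that is positive and continuous on $(0,1)$ and $\rho$ is nondecreasing, then
\[
\Lambda=2\,\E[\theta(1-\theta)].
\]
\item[(iii)] If the density is positive and continuous on $[0,1]$, this equality holds only if $\rho$ is nondecreasing. When it holds, $L^*(b)$ and $L(m^*)$ both equal $2b\,\E[\theta(1-\theta)]+O(b^{3/2})$.
\end{enumerate}
\end{theorem}

The certificate in part (ii) is
\[
W_1(\theta):=\frac{1}{(1-\theta)^2}\int_\theta^1(1-t)^2f(t)\,dt .
\]
The ratio $W_1/f$ is the inverse hazard rate of the prior reweighted by $(1-\theta)^2$. This weight leaves the mediator indifferent, at every type, between revealing the state and recommending the top action. It plays the part of the worst-case distribution in McGovern, Napp, and Zheng (2026). Monotonicity of $\rho$ ensures that no other recommendation is better than these two.

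\begin{example}
\label{ex:closed}
A change of variables gives $\rho(\theta)=\int_0^1x^2f(1-x(1-\theta))/f(\theta)\,dx$. For differentiable $f$, put $e(\theta):=(1-\theta)f'(\theta)/f(\theta)$. The logarithmic derivative of the integrand in $\theta$ is $[e(t)-e(\theta)]/(1-\theta)$, where $t=1-x(1-\theta)\ge\theta$. So $\rho$ is nondecreasing whenever $e$ is. This covers every differentiable, decreasing, log-convex density, such as a truncated exponential. It covers $f(\theta)=1+k(1-2\theta)$ with $0\le k\le1$, for which $\Lambda=1/3$. It also covers the $\mathrm{Beta}(\alpha,\beta)$ priors with $\alpha\le1$, for which
\[
\Lambda=\frac{2\alpha\beta}{(\alpha+\beta)(\alpha+\beta+1)}.
\]
At $\alpha=\beta=1$ we recover the leading term of $b(1-b)/3$.
\end{example}

\section{Suboptimality of Cheap Talk}
\label{sec:cheap}

An intermediary is worth having only if he improves on a direct message. The outcome of a one-round cheap-talk equilibrium is a communication equilibrium in which each type is indifferent among the actions he induces. Let $L^{CT}(b)$ be the infimum of the receiver's loss over these outcomes.

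We return to general preferences. Throughout this section $B>0$ on $[0,1]$, and $F$ has a density $f$ that is positive and twice continuously differentiable on $[0,1]$. Define
\[
G_0(\theta):=\frac{\int_\theta^1(\kappa(t)f(t))^{1/3}\,dt}{3\,(\kappa(\theta)f(\theta))^{1/3}},
\qquad
\Gamma:=\int_0^1B(\theta)\,G_0(\theta)\,f(\theta)\,d\theta .
\]

\begin{theorem}
\label{thm:cheap}
Under these assumptions:
\begin{enumerate}
\item[(i)] $\liminf_{b\downarrow0}L^{CT}(b)/b\ge\Gamma\ge\Lambda$.
\item[(ii)] Given $c$, the inequality $\Gamma>\Lambda$ holds for every density $f$ with at most one exception, which depends only on $c$. If $c=(a-\theta)^2$, then $\Gamma=\Lambda$ if and only if the prior is uniform.
\item[(iii)] If $\Gamma>\Lambda$, there are $\delta,\varepsilon>0$ such that any family of communication equilibria with loss $\Lambda b+o(b)$ satisfies $\Pr(|a-\theta|>\delta)\ge\varepsilon b$ for all sufficiently small $b$.
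\end{enumerate}
\end{theorem}

The first-order behavior of cheap talk is due to Dilm\'e (2022), and we claim no novelty for the first inequality in (i). We prove it because the same argument yields (iii).

The intuition is as follows. With a small bias, good cheap-talk equilibria make only small mistakes. The weight $G_0f$ leaves the designer indifferent among all small mistakes, so it bounds cheap talk. To bound mediation as well, it must also rule out large mistakes. At the same time, exact indifference at second order means that an upward or a downward mistake is profitable at third order, unless the third-order term vanishes at every state. That requirement is a differential equation which pins down the prior.

\begin{example}
\label{ex:gap}
Take quadratic loss, constant bias, and $f_n(\theta)=(n-1)(1-\theta)^{n-1}+1/n$ with $n\ge3$. Here $e=-(n-1)(1-1/(nf_n))$ is nondecreasing, so Theorem~\ref{thm:quadratic} gives $0<\Lambda\le2\E[\theta]\le3/n$. The density is at least $(n-1)/3$ on $[0,1/n]$ and at least $1/n$ everywhere. Hence
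\[
\Gamma=\frac23\int_0^1f_n(\theta)^{2/3}\int_\theta^1f_n(t)^{1/3}\,dt\,d\theta
\ \ge\ \frac{2}{3n}\Bigl(\frac{n-1}{3}\Bigr)^{2/3}\Bigl(1-\frac1n\Bigr)n^{-1/3}.
\]
The ratio $\Gamma/\Lambda$ grows at least like $n^{1/3}$. Cheap talk can thus be worse than mediation by an arbitrarily large factor.
\end{example}

\section{Conclusion}

We have determined the value of mediation in the Crawford--Sobel model to first order in the bias, for all full-support priors and smooth preferences. A nearly optimal mediator transmits the report and, with small probability, replaces it by one of finitely many recommendations. These probabilities are calibrated to the sender's marginal bias, and one weight on types proves that no mechanism does better. Under quadratic loss, a single replacement action suffices for a broad class of priors.

The uniform--quadratic example understates what a mediator can do. Under quadratic loss and a positive bias, the uniform is the only smooth positive density for which his advantage over cheap talk is of lower order. The exact optimum at a fixed bias, and the case of multidimensional states, are not addressed here.

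\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alonso, R., and H. Rantakari (2022). The art of brevity. \emph{Journal of Economic Behavior and Organization} 195, 257--271.
\item Blume, A., O. Board, and K. Kawamura (2007). Noisy talk. \emph{Theoretical Economics} 2, 395--440.
\item Corrao, R., and Y. Dai (2023). The bounds of mediated communication. arXiv:2303.06244.
\item Crawford, V., and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.
\item Dilm\'e, F. (2022). Strategic communication with a small conflict of interest. \emph{Games and Economic Behavior} 134, 1--19.
\item Forges, F. (1986). An approach to communication equilibria. \emph{Econometrica} 54, 1375--1385.
\item Goltsman, M., J. H\"orner, G. Pavlov, and F. Squintani (2009). Mediation, arbitration and negotiation. \emph{Journal of Economic Theory} 144, 1397--1420.
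\item Ivanov, M. (2014). Beneficial mediated communication in cheap talk. \emph{Journal of Mathematical Economics} 55, 129--135.
\item Jain, V., and J. Roy (2026). Designing public information for strategic advice. arXiv:2611.07744.
\item Kolotilin, A. (2018). Optimal information disclosure: A linear programming approach. \emph{Theoretical Economics} 13, 607--635.
\item Kolotilin, A., R. Corrao, and A. Wolitzky (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy} 133.
\item Kov\'a\v{c}, E., and T. Mylovanov (2009). Stochastic mechanisms in settings without monetary transfers: The regular case. \emph{Journal of Economic Theory} 144, 1373--1395.
\item Krishna, V., and J. Morgan (2004). The art of conversation: Eliciting information from experts through multi-stage communication. \emph{Journal of Economic Theory} 117, 147--179.
\item McGovern, T., J. B. Napp, and W. Zheng (2026). Prior-free delegation. arXiv:2609.31529.
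\item Milgrom, P., and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70, 583--601.
\item Mitusch, K., and R. Strausz (2005). Mediation in situations of conflict and limited commitment. \emph{Journal of Law, Economics, and Organization} 21, 467--500.
\item Myerson, R. (1982). Optimal coordination mechanisms in generalized principal--agent problems. \emph{Journal of Mathematical Economics} 10, 67--81.
\item Myerson, R. (1991). \emph{Game Theory: Analysis of Conflict}. Harvard University Press.
\item Salamanca, A. (2021). The value of mediated communication. \emph{Journal of Economic Theory} 192, 105191.
\item Spector, D. (2000). Pure communication between agents with close preferences. \emph{Economics Letters} 66, 171--178.
\item Whitmeyer, M. (2019). Bayesian elicitation. arXiv:1902.00976.
\end{list}}

\appendix
\section{Proofs of the Main Results}
\label{app:proofs}

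We write $\|\cdot\|$ for the supremum norm. A function $p\in C^1[0,1]$, of any sign, is \emph{balanced at $a$} if $\int p\,c_a(a,\theta)\,dF=0$. Given actions $a_1,\dots,a_n$, we apply $T$ to any vector of $n$ functions in $C^1[0,1]$ by the same formula as before.

\subsection{Lemma~\ref{lem:correction} and Its Proof}

This lemma lets us correct any small error in the sender's first-order condition without disturbing obedience.

\begin{lemma}
\label{lem:correction}
There are actions $a_1,a_2\in(0,1)$, a bounded linear map $R:C[0,1]\to(C^1[0,1])^2$, and a pair $p^\circ$ of strictly positive functions in $C^1[0,1]$ such that
\[
TRh=h\quad\text{for all }h\in C[0,1],\qquad Tp^\circ=0,
\]
and the $k$th components of $Rh$ and $p^\circ$ are balanced at $a_k$.
\end{lemma}

\begin{proof}
The function $D(a):=\int c_a(a,\theta)\,dF$ is continuous and strictly increasing, with $D(0)<0<D(1)$. Let $a^\circ$ be its zero. For $a\ne a^\circ$ and $x\in C[0,1]$, put
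\[
I_ax(\theta):=\int_0^\theta x(u)\,du-\frac1{D(a)}\int\Bigl(\int_0^tx(u)\,du\Bigr)c_a(a,t)\,dF(t).
\]
Then $I_ax$ has derivative $x$ and is balanced at $a$. Take $a_1<a^\circ<a_2$ and write $c_k:=c(a_k,\cdot)$. Since $c_1^2+c_2^2>0$ on $[0,1]$, we can define
\[
Rh:=\Bigl(I_{a_1}\frac{h\,c_1}{c_1^2+c_2^2},\ I_{a_2}\frac{h\,c_2}{c_1^2+c_2^2}\Bigr),
\qquad
p^\circ:=(-I_{a_1}c_2,\ I_{a_2}c_1).
\]
These satisfy $TRh=h$ and $Tp^\circ=0$. It remains to make $p^\circ$ positive. Let
\[
N:=\int\Bigl(\int_0^tc(a^\circ,u)\,du\Bigr)c_a(a^\circ,t)\,dF(t).
\]
Because $D(a^\circ)=0$, this is the covariance of a strictly increasing and a strictly decreasing function of $t$, so $N<0$. As $a_1\uparrow a^\circ$ and $a_2\downarrow a^\circ$,
\[
p_1^\circ=O(1)+\frac{N+o(1)}{D(a_1)},\qquad p_2^\circ=O(1)-\frac{N+o(1)}{D(a_2)},
\]
uniformly in $\theta$. Since $D(a_1)\uparrow0$ and $D(a_2)\downarrow0$, both tend to $+\infty$. Fix $a_1,a_2$ close enough to $a^\circ$ that both are positive.
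\end{proof}

\subsection{Proof of Lemma~\ref{lem:implement}}

\begin{proof}
By Lemma~\ref{lem:correction}, there is a constant $K$ such that, for every $h\in C[0,1]$,
\begin{equation}
s_h:=Rh+K\|h\|\,p^\circ
\label{eq:sh}
\end{equation}
is nonnegative. It is therefore a noise scheme, with $Ts_h=h$. Taking $h=B$ proves existence.

Now let $s$ be calibrated. Add to it the two signals $(a_k,\eta p_k^\circ)$, with $\eta>0$ so small that the cost rises by at most $\varepsilon/2$. List these two first, and write the enlarged scheme as $(a_k,q_k)_{k\le n}$. It is still calibrated. Regard $R$ as a map into $X:=(C^1[0,1])^n$ by setting the other coordinates to zero.

Put $B_b(\theta):=r_a(\theta,\theta,b)$, and define $T_b:X\to C[0,1]$ by
\[
T_by(\theta):=\sum_ky_k'(\theta)\,[c^b(a_k,\theta)-c^b(\theta,\theta)]+b\,B_b(\theta)\sum_ky_k(\theta).
\]
As $b\downarrow0$, we have $B_b\to B$ uniformly and $T_b\to T$ in operator norm. Hence $T_bR$ tends to the identity, and for small $b$ it has a uniformly bounded inverse. Let
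\[
q^b:=q+R\,(T_bR)^{-1}(B_b-T_bq).
\]
Then $T_bq^b=B_b$, each $q_k^b$ is balanced at $a_k$, and $q^b\to q$ in $X$. Only the first two coordinates change, and $q_1,q_2$ are strictly positive. So $q^b\ge0$ and $b\sum_kq_k^b\le1$ for small $b$.

Let $m$ recommend $a_k$ with probability $b\,q_k^b(t)$ after report $t$, and $t$ otherwise. Condition \eqref{eq:OB} holds because $c_a(\theta,\theta)=0$ and each $q_k^b$ is balanced. The loss is $b\sum_k\int c(a_k,\theta)\,q_k^b\,dF$, which is at most $b\,(\cost(s)+\varepsilon)$ for small $b$.

It remains to check \eqref{eq:IC}. Let $\Phi(t,\theta)$ be the loss of type $\theta$ from report $t$. Then
\[
\Phi_t(t,\theta)=\Bigl(1-b\sum_kq_k^b(t)\Bigr)c^b_a(t,\theta)+b\sum_k(q_k^b)'(t)\,[c^b(a_k,\theta)-c^b(t,\theta)].
\]
Since $c_a^b(t,t)=-bB_b(t)$, we get $\Phi_t(t,t)=b\,[T_bq^b(t)-B_b(t)]=0$. Moreover, $\Phi_{t\theta}=c_{a\theta}+O(b)$ uniformly, so $\Phi_{t\theta}<0$ for small $b$. Thus $\Phi_t(t,\theta)$ is negative for $t<\theta$ and positive for $t>\theta$, and the truthful report minimizes the sender's loss.
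\end{proof}

\subsection{Lemmas~\ref{lem:identity} and~\ref{lem:slack} and Their Proofs}

For a mechanism $m$, let $\ell(\theta):=\E[c\mid\theta]$ and $v(\theta):=\E[c^b\mid\theta]$. For $W\in\mathcal W$, define
\[
\Delta_W(m):=\int\ell\,dF+\int\ell\,dW+\int_0^1\E[c_\theta\mid\theta]\,W(\theta)\,d\theta .
\]
The first lemma uses only the sender's constraint, and the second only the receiver's.

\begin{lemma}
\label{lem:identity}
Let $W\in\mathcal W$. If $m$ satisfies \eqref{eq:IC} at bias $b$, then
\begin{equation}
L(m)=\Delta_W(m)-b\int\E[r\mid\theta]\,dW-b\int_0^1\E[r_\theta\mid\theta]\,W\,d\theta .
\label{eq:exact}
\end{equation}
If $m_n$ satisfies \eqref{eq:IC} at bias $b_n\to0$ and $L(m_n)\to0$, then $v_n\to0$ uniformly and
\begin{equation}
L(m_n)=\Delta_W(m_n)+b_n\int_0^1BW\,d\theta+o(b_n).
\label{eq:limit}
\end{equation}
\end{lemma}

\begin{proof}
We use the envelope argument of Milgrom and Segal (2002). By \eqref{eq:IC}, $v$ is the minimum over $t$ of the functions $\theta\mapsto\int c^b(a,\theta)\,dm(a\mid t)$. It is therefore Lipschitz, with a constant independent of $m$ and $b$, and $v'(\theta)=\E[c^b_\theta\mid\theta]$ almost everywhere. Since $W$ vanishes outside $[0,1)$, integration by parts gives
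\[
0=\int v\,dW+\int_0^1\E[c_\theta^b\mid\theta]\,W\,d\theta .
\]
Subtracting this from the definition of $\Delta_W(m)$ gives \eqref{eq:exact}.

For the second claim, note that $v_n\ge-b_n\|r\|$ and $\int v_n\,dF\to0$. The $v_n$ are uniformly Lipschitz and $F$ has full support, so $v_n\to0$ uniformly. Then $\ell_n\to0$ uniformly, and so does $\E[(a-\theta)^2\mid\theta]$. It follows that $\E[r\mid\theta]\to r(\theta,\theta,0)$ and $\E[r_\theta\mid\theta]\to r_\theta(\theta,\theta,0)$ uniformly. Finally,
\[
-\int r(\theta,\theta,0)\,dW=\int_0^1[B(\theta)+r_\theta(\theta,\theta,0)]\,W\,d\theta ,
\]
and substitution in \eqref{eq:exact} gives \eqref{eq:limit}.
\end{proof}

\begin{lemma}
\label{lem:slack}
If $W$ is a certificate and $m$ satisfies \eqref{eq:OB}, then $\Delta_W(m)\ge0$.
\end{lemma}

\begin{proof}
The difficulty is that $g$ need not be measurable and that \eqref{eq:certificate} has a different null set for each $a$. We therefore construct a better multiplier.

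Let $\nu$ be the sum of $F$, Lebesgue measure on $[0,1]$, and $|dW|$. Let $\varphi\ge0$, $\psi$, and $\chi$ be bounded Borel densities of $F$, Lebesgue measure, and $dW$ with respect to $\nu$. Put
\[
q(a,\theta):=c(a,\theta)\,[\varphi(\theta)+\chi(\theta)]+c_\theta(a,\theta)\,W(\theta)\,\psi(\theta).
\]
This function is bounded, is continuous in $a$, and vanishes at $a=\theta$. Also $\Delta_W(m)=\iint q\,dm(a\mid\theta)\,d\nu(\theta)$. By \eqref{eq:certificate}, there is a Borel set $Z$ of full $\nu$-measure such that
\begin{equation}
q(a,\theta)+g(a)\,c_a(a,\theta)\,\varphi(\theta)\ge0
\label{eq:pointwise}
\end{equation}
for all $\theta\in Z$ and all rational $a\in(0,1)$. Split $Z$ into $Z_0$, where $\varphi=0$, and $Z_+$, where $\varphi>0$. For $\theta\in Z_0$, continuity gives $q(a,\theta)\ge0$ for all $a\in[0,1]$. The set $Z_+$ has full $F$-measure and so is dense.

For $\theta\in Z_+$ and $a\neq\theta$, let $k(a,\theta):=-q(a,\theta)/[c_a(a,\theta)\varphi(\theta)]$. If $\theta<a<\theta'$ with $\theta,\theta'\in Z_+$ and $a$ rational, then \eqref{eq:pointwise} gives $k(a,\theta)\le g(a)\le k(a,\theta')$. By continuity, $k(a,\theta)\le k(a,\theta')$ for all $a\in(\theta,\theta')$. Define
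\[
\tilde g(a):=\sup\{k(a,\theta):\theta\in Z_+,\ \theta<a\},\qquad 0<a<1.
\]
This function is lower semicontinuous, hence Borel. It is bounded on each interval $[\delta,1-\delta]$, where it lies between $k(\cdot,\theta)$ and $k(\cdot,\theta')$ for any $\theta<\delta$ and $\theta'>1-\delta$ in $Z_+$. With $\tilde g$ in place of $g$, inequality \eqref{eq:pointwise} holds for all $\theta\in Z$ and all $a\in(0,1)$.

Integrate this inequality against $dm\,d\nu$ over $\{\delta\le a\le1-\delta\}$. The term containing $\tilde g$ vanishes by \eqref{eq:OB}. Letting $\delta\downarrow0$ shows that the integral of $q$ over $\{0<a<1\}$ is nonnegative.

It remains to treat $a\in\{0,1\}$. Since $c_a(0,\theta)<0$ for $\theta>0$, condition \eqref{eq:OB} implies $m(\{0\}\mid\theta)=0$ for $F$-almost every $\theta>0$, and hence for $\nu$-almost every $\theta\in Z_+\setminus\{0\}$. Because $q(0,0)=0$ and $q\ge0$ on $Z_0$, the integral of $q$ over $\{a=0\}$ is nonnegative. The same argument applies at $a=1$.
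\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
For $h\in C[0,1]$, let $P(h):=\inf\{\cost(s):Ts=h\}$. Lemma~\ref{lem:implement} gives
\begin{equation}
\limsup_{b\downarrow0}L^*(b)/b\le P(B).
\label{eq:upper}
\end{equation}

\paragraph{Every certificate is a lower bound.}
Take $b_n\downarrow0$ and communication equilibria $m_n$ with $L(m_n)\le L^*(b_n)+b_n^2$. By \eqref{eq:upper}, $L(m_n)\to0$. Lemmas~\ref{lem:identity} and~\ref{lem:slack} then give
\[
\liminf_{b\downarrow0}L^*(b)/b\ge\int_0^1BW\,d\theta
\]
for every certificate $W$. It is now enough to find a certificate with $\int BW\,d\theta=P(B)$.

\paragraph{A supporting measure.}
Noise schemes can be scaled and concatenated, so $P$ is sublinear. By \eqref{eq:sh}, $0\le P(h)\le K'\|h\|$ for some constant $K'$. The Hahn--Banach theorem gives a linear functional that lies below $P$ and equals $P$ at $B$. It is bounded, so it is integration against a finite signed measure $\omega$ on $[0,1]$. Thus $\int B\,d\omega=P(B)$, and every signal $(a,p)$ satisfies
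\[
J_a(p):=\int c(a,\theta)\,p\,dF-\int c(a,\theta)\,p'\,d\omega\ \ge\ 0.
\]

\paragraph{The multiplier on obedience.}
Fix $a\in(0,1)$ and let $N_a(p):=\int p\,c_a(a,\theta)\,dF$. By full support, $N_a$ takes both signs on nonnegative functions in $C^1[0,1]$. If $p^+,p^-\ge0$ satisfy $N_a(p^\pm)=\pm1$, then $(a,p^++p^-)$ is a signal, so $-J_a(p^+)\le J_a(p^-)$. Choose $g(a)$ between the supremum of the left side and the infimum of the right side. Then $J_a+g(a)N_a$ is nonnegative on all nonnegative $p\in C^1[0,1]$.

A positive linear functional on $C^1[0,1]$ is bounded in the supremum norm, so it is integration against a finite positive measure $\mu_a$. Put $\eta_a:=[c(a,\cdot)+g(a)c_a(a,\cdot)]\,dF-\mu_a$. We have shown that
\begin{equation}
\int c(a,\theta)\,p'\,d\omega=\int p\,d\eta_a\qquad\text{for all }p\in C^1[0,1].
\label{eq:eta}
\end{equation}

\paragraph{The measure has a density in $\mathcal W$.}
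Taking $p=1$ in \eqref{eq:eta} shows that $\eta_a$ has total mass zero. Hence $H_a(t):=\eta_a((t,\infty))$ belongs to $\mathcal W$, and $dH_a=-\eta_a$. Taking $p(\theta)=\int_0^\theta x$ for arbitrary continuous $x$ and applying Fubini's theorem gives $c(a,\theta)\,d\omega=H_a(\theta)\,d\theta$.

Fix two distinct actions $a',a''\in(0,1)$. Since $c(a',\cdot)+c(a'',\cdot)$ is smooth and strictly positive, $d\omega=W\,d\theta$ with
\[
W:=\frac{H_{a'}+H_{a''}}{c(a',\cdot)+c(a'',\cdot)}\ \text{ on }[0,1),\qquad W:=0\ \text{ elsewhere},
\]
and $W\in\mathcal W$. For every $a$, the functions $c(a,\cdot)W$ and $H_a$ agree almost everywhere and are right-continuous, so they are equal. Therefore $c\,dW+c_\theta W\,d\theta=-\eta_a$, and the left side of \eqref{eq:certificate} is $\mu_a\ge0$. So $W$ is a certificate, and $\int BW\,d\theta=P(B)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:density}}

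\begin{proof}
If the two conditions hold, then \eqref{eq:certificate} holds with $g=G$.

Conversely, let $W$ be a certificate. The singular part of the measure in \eqref{eq:certificate} is $c(a,\cdot)$ times the singular part of $dW$. Using two distinct values of $a$ shows that the latter is nonnegative. For each $a$, the absolutely continuous part gives
\[
1+\frac{W'(\theta)}{f(\theta)}\ \ge\ -\frac{c_\theta(a,\theta)\,G(\theta)+c_a(a,\theta)\,g(a)}{c(a,\theta)}
\qquad\text{for almost every }\theta .
\]
As $\theta\to a$, we have $c_a\sim\kappa(a)(a-\theta)$, $c_\theta\sim-\kappa(a)(a-\theta)$, and $c\sim\kappa(a)(a-\theta)^2/2$. If $G$ is continuous at $a$, the right side is therefore $[2(G(a)-g(a))+o(1)]/(a-\theta)$. Unless $g(a)=G(a)$, this is positive and not integrable on one side of $a$, while the left side is integrable. So $g=G$ at every continuity point of $G$ in $(0,1)$.

Choose a countable dense set of such points. For almost every $\theta$, we have $Q_W(a,\theta)\ge0$ at all of them. Right-continuity of $G$ extends the inequality to all $a\in(0,1)$.
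\end{proof}

We record one identity for later use. Suppose $f$ is positive and continuous on $[0,1]$, and $W\in\mathcal W$ is absolutely continuous on $[0,1]$. Then $dW$ is the sum of $W'\,d\theta$ and an atom $W(0)$ at $0$. For any $m$ satisfying \eqref{eq:OB}, taking $h=G$ there gives
\begin{equation}
\Delta_W(m)=W(0)\,\ell(0)+\E[Q_W(a,\theta)].
\label{eq:slack}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:quadratic}}

\begin{proof}
\emph{Part (i).} The left side of \eqref{eq:cutoff} is continuous in $\bar\theta$ and nonnegative at $\bar\theta=1-2b$. It is at most $\bar\theta+2b-\E[\theta]$, which is negative for small $\bar\theta$. So a cutoff exists. Let $d(\theta):=\pi(\theta)(\bar a-\theta)$. This equals the minimum in \eqref{eq:cutoff}, and $0\le\pi\le1$.

A recommendation other than $\bar a$ reveals the state. The recommendation $\bar a$ is obeyed because $\E[d(\theta)]=0$. The loss of type $\theta$ from a report $t\le\bar\theta$ is
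\[
(t-\theta-b)^2+\frac{2bt}{\bar\theta}\,(\bar\theta+t-2\theta)
=\frac{\bar a}{\bar\theta}\,(t-\theta)^2+b^2+2b\theta-\frac{2b\theta^2}{\bar\theta}.
\]
It is minimized at $t=\min\{\theta,\bar\theta\}$. Reports above $\bar\theta$ have the same outcome as $\bar\theta$, so \eqref{eq:IC} holds.

Using $\E[d(\theta)]=0$ and $d(\theta)\le2b\theta/\bar\theta$,
\begin{equation}
L(m^*)=\E[d(\theta)(\bar a-\theta)]=\E[d(\theta)(1-\theta)]\le\frac{2b}{\bar\theta}\,\E[\theta(1-\theta)].
\label{eq:mstar}
\end{equation}
The positive and negative parts of $d$ have the same mean and $d\le2b$, so $\E[(\theta-\bar a)^+]\le2b$. Full support gives $\bar\theta\to1$, which proves (i). If $F$ has a density bounded away from zero, the same inequality gives $1-\bar\theta=O(\sqrt b)$.

\emph{Part (ii).} Extend $W_1$ by zero outside $[0,1)$. On $(0,1)$ it satisfies $W_1'=2W_1/(1-\theta)-f$. By Fubini's theorem,
\[
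\int_0^1\frac{W_1(\theta)}{1-\theta}\,d\theta\le\frac12,
\qquad
\int_0^1W_1(\theta)\,d\theta=\E[\theta(1-\theta)].
\]
Also $0\le W_1\le1-F$. So $W_1\in\mathcal W$ is absolutely continuous on $[0,1]$, and $W_1(0)>0$. Under quadratic loss,
\begin{equation}
Q_W(a,\theta)=(a-\theta)^2\Bigl(1+\frac{W'(\theta)}{f(\theta)}\Bigr)+2(a-\theta)\,[G(a)-G(\theta)].
\label{eq:Qquad}
\end{equation}
For $W_1$ we have $G=(1-\theta)\rho$ and $1+W_1'/f=2\rho$, so
\begin{equation}
Q_{W_1}(a,\theta)=2(1-a)(a-\theta)\,[\rho(a)-\rho(\theta)].
\label{eq:Q1}
\end{equation}
If $\rho$ is nondecreasing, \eqref{eq:certificate} holds with $g=W_1/f$. Theorem~\ref{thm:main} gives $\Lambda\ge2\E[\theta(1-\theta)]$, and part (i) gives the reverse inequality.

\emph{Part (iii).} Let $W$ be any certificate. By Lemma~\ref{lem:density}, the atom of $dW$ at $1$ is nonnegative, so $G(1^-)\le0$. Letting $a\uparrow1$ in \eqref{eq:Qquad} gives
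\[
\bigl((1-\theta)^2W\bigr)'\ge-(1-\theta)^2f\qquad\text{almost everywhere}.
\]
The singular part of $dW$ is nonnegative, so integrating over $(\theta,1]$ yields $W\le W_1$. If $\Lambda=2\int W_1$, the maximizing certificate must therefore be $W_1$. By Lemma~\ref{lem:density}, \eqref{eq:Q1}, and continuity, $\rho$ is then nondecreasing.

For the rate, suppose $\rho$ is nondecreasing. The upper bound follows from \eqref{eq:mstar} and $1-\bar\theta=O(\sqrt b)$. For the lower bound, take any communication equilibrium $m$ and put $z(\theta):=\E[a-\theta\mid\theta]$, so that $z^2\le\ell$. Since $r=2(a-\theta)-b$ and $dW_1$ has total mass zero, \eqref{eq:exact}, \eqref{eq:slack}, and \eqref{eq:Q1} give
\[
L(m)\ \ge\ 2b\int_0^1W_1\,d\theta+W_1(0)\,[\ell(0)-2b\,z(0)]-2b\int_0^1z\,W_1'\,d\theta .
\]
The bracket is at least $-b^2$. Since $W_1'/f$ is bounded, the last integral is at most a constant times $\sqrt{L(m)}$ in absolute value. We need only consider $L(m)\le L(m^*)=O(b)$, and so $L^*(b)\ge2b\,\E[\theta(1-\theta)]-O(b^{3/2})$.
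\end{proof}

\subsection{Proof of Theorem~\ref{thm:cheap}}

\begin{proof}
Write $x:=a-\theta$ and $\lambda(\theta):=c_{aaa}(\theta,\theta)$. Taylor expansion in $x$, with coefficients evaluated at $\theta$, gives
\begin{gather*}
c=\tfrac12\kappa x^2+\tfrac16\lambda x^3+o(x^3),\qquad
c_a=\kappa x+\tfrac12\lambda x^2+o(x^2),\\
c_a+c_\theta=\tfrac12\kappa'x^2+\tfrac16\lambda'x^3+o(x^3).
\end{gather*}
The last expansion holds because $c_a+c_\theta$ is the derivative of $c(\theta+x,\theta)$ in $\theta$. With $A:=1+W'/f$, we can rewrite \eqref{eq:Q} as
\[
Q_W=c\,A(\theta)+(c_a+c_\theta)\,G(\theta)+c_a\,[G(a)-G(\theta)].
\]
At almost every $\theta$, the function $G$ is differentiable and $A=1+G'+Gf'/f$. At such a point,
\begin{equation}
Q_W=\frac\kappa2\Bigl[1+3G'+\frac{(\kappa f)'}{\kappa f}\,G\Bigr]x^2+o(x^2).
\label{eq:second}
\end{equation}

Let $W_0:=G_0f$ on $[0,1)$, extended by zero. The function $G_0$ is twice continuously differentiable on $[0,1]$, is positive on $[0,1)$, and solves
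\begin{equation}
1+3G_0'+\frac{(\kappa f)'}{\kappa f}\,G_0=0,\qquad G_0(1)=0.
\label{eq:G0}
\end{equation}
So for $W_0$ the bracket in \eqref{eq:second} vanishes, and $A=-2G_0'-G_0\kappa'/\kappa$. The coefficient of $x^3$ is $\frac16\lambda A+\frac16\lambda'G_0+\frac12\kappa G_0''+\frac12\lambda G_0'$. Hence
\begin{equation}
Q_{W_0}=\frac16\Bigl[3\kappa G_0''+\lambda G_0'+\Bigl(\lambda'-\frac{\lambda\kappa'}{\kappa}\Bigr)G_0\Bigr]x^3+o(x^3).
\label{eq:third}
\end{equation}
The remainders are uniform in $\theta$, so $|Q_{W_0}|\le K|x|^3$ on $[0,1]^2$ for some $K>0$.

\paragraph{The bound on cheap talk and part (iii).}
Let $m_n$ be communication equilibria at biases $b_n\downarrow0$ with $L(m_n)=O(b_n)$. By \eqref{eq:limit} and \eqref{eq:slack},
\begin{equation}
L(m_n)\ \ge\ \Gamma b_n-K\,\E|x|^3-o(b_n).
\label{eq:local}
\end{equation}
Suppose each $m_n$ is a cheap-talk outcome. Every action that type $\theta$ induces then satisfies $c(a,\theta)\le v_n(\theta)+b_n\|r\|$. By Lemma~\ref{lem:identity}, $|x|\to0$ uniformly. Since $\E[x^2]\le L(m_n)/k_0=O(b_n)$, we get $\E|x|^3=o(b_n)$. This proves $\liminf L^{CT}(b)/b\ge\Gamma$.

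Suppose instead that $L(m_n)=\Lambda b_n+o(b_n)$ and $\Gamma>\Lambda$. For any $\delta>0$, we have $\E|x|^3\le\delta L(m_n)/k_0+\Pr(|x|>\delta)$. By \eqref{eq:local},
\[
\liminf_n\frac{\Pr(|x|>\delta)}{b_n}\ \ge\ \frac{\Gamma-\Lambda}{K}-\frac{\delta\Lambda}{k_0}.
\]
The right side is positive for small $\delta$, which proves (iii).

\paragraph{Every certificate lies below $W_0$.}
Let $W$ be a certificate. By Lemma~\ref{lem:density}, the bracket in \eqref{eq:second} is nonnegative almost everywhere. Equivalently,
\[
\bigl((\kappa f)^{1/3}G\bigr)'\ge-\tfrac13(\kappa f)^{1/3}.
\]
The singular part of $dW$, including its atom at $1$, is nonnegative. Integrating over $(\theta,1]$ therefore gives $G\le G_0$. Since $B>0$, Theorem~\ref{thm:main} yields $\Lambda\le\Gamma$, which completes (i). The maximum in that theorem is attained and certificates are right-continuous, so $\Lambda=\Gamma$ if and only if $W_0$ is a certificate.

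\paragraph{Part (ii).}
Suppose $W_0$ is a certificate. By Lemma~\ref{lem:density} and continuity, $Q_{W_0}\ge0$ on $(0,1)^2$. Since $x$ can take either sign, the bracket in \eqref{eq:third} vanishes at every $\theta$. This is a second-order linear equation for $G_0$ whose coefficients are continuous and depend only on $c$. By \eqref{eq:G0}, $G_0(1)=0$ and $G_0'(1)=-1/3$. Hence $c$ determines $G_0$. Because $G_0>0$ on $[0,1)$, equation \eqref{eq:G0} then determines $f'/f$, and therefore the density $f$.

If $c=(a-\theta)^2$, the uniform prior gives $G_0=(1-\theta)/3$, and \eqref{eq:Qquad} gives $Q_{W_0}=0$. So $W_0$ is a certificate, and the uniform prior is the exception.
\end{proof}

\end{document}
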